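\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nf}{\trianglelefteq_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Amalgamated Factors of Special Groups]{Recognition of Amalgamated Factors in Virtually Special Groups}
\author{Claude}
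\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a virtually compact special group. We prove that every derivation of $\Gamma$ in the completed group algebra $\F[[\Gh]]$ is inner on precisely the elliptic subgroups of some $\Gamma$-tree with finite edge stabilisers. It follows that a separable subgroup $\Delta\leq\Gamma$ is a free factor, or a vertex group in a splitting over finite groups, if and only if its closure is one in $\Gh$. We also recognise factors amalgamated along a finite group $K$, under a condition on $K$ which is automatic when $\Gamma$ is torsion-free or virtually free. This extends theorems of Garrido--Jaikin-Zapirain, Wykowski and Jaikin-Zapirain--Souza--Zalesski to a class containing all limit groups and all cubulated hyperbolic groups. In particular, a virtually compact special group with free profinite completion is free.
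\end{abstract}
\maketitle

\section{Introduction}
A finitely generated group can be examined through its finite quotients or through its actions on trees, and little is known about how the two points of view interact. In one direction the passage is easy: a splitting of a residually finite group $\Gamma$ over finite subgroups completes to a splitting of its profinite completion $\Gh$. The opposite direction includes Remeslennikov's question of whether $\Gamma$ must be free when $\Gh$ is. A more tractable version prescribes one of the factors.

\begin{question}[Question 1 in \cite{Wyk}]\label{Q}
Suppose that $\Gh=\Db\amalg_K L$ is a profinite amalgamated product, where $\Db$ is the closure of a finitely generated subgroup $\Delta\leq\Gamma$. Is $\Gamma=\Delta\ast_X\Lambda$ for some $\Lambda$ and some $X\cong K$?
\end{question}

For free factors of free groups, positive answers were given by Puder--Parzanchevski \cite{PP} and Wilton \cite{Wil}. Garrido and Jaikin-Zapirain \cite{GJ} treated free factors of virtually free groups, and Wykowski \cite[Theorem 1.2]{Wyk} allowed any finite $K$ in that class. The furthest advance known to us is due to Jaikin-Zapirain, Souza and Zalesski \cite{JSZ}, and concerns subgroup separable graphs of virtually free groups with virtually cyclic edge groups. They show that such a group is a free product whenever its completion is. They also recognise those free factors which have at most one end or lie in a vertex group, and they discuss limit groups as a possible generalisation.

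In this paper we treat all \emph{virtually compact special} groups, that is, groups with a finite-index subgroup which is the fundamental group of a compact special cube complex \cite{HW}. By work of Agol \cite{Ago} and Wise \cite{Wis}, these include limit groups, cocompactly cubulated hyperbolic groups and one-relator groups with torsion. We work in a slightly larger class, which visibly contains the groups considered in the results above.

\begin{definition}
The class $\cS$ consists of the virtually compact special groups, together with the subgroup separable fundamental groups of finite graphs of virtually compact special groups with virtually cyclic edge groups.
\end{definition}

We follow the strategy of \cite{GJ,Wyk}: a profinite splitting gives a derivation, and the derivation should give an abstract splitting. Our first theorem supplies the second step.

\begin{theorem}\label{A}
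Let $\Gamma\in\cS$, let $p$ be a prime, let $I$ be a set and let $d\colon\Gamma\to\F[[\Gh]]^I$ be a derivation. There is a $\Gamma$-tree with finite edge stabilisers in which a subgroup $H\leq\Gamma$ fixes a vertex if and only if $d|_H$ is inner. In particular, $H^1(\Gamma,\F[[\Gh]])=0$ if $\Gamma$ is one-ended.
\end{theorem}

For virtually free groups, this step rests on the theorem of \cite{GJ} that $\F[[\Gh]]$ is a direct union of free $\F[\Gamma]$-modules. We have no such description in general, and argue instead along a hierarchy. Two difficulties arise. The first is present already for graphs of free groups with malnormal edge groups of higher rank. There we show that homology classes die under transfer, by finding periodic solutions to an infinite linear system (Proposition~\ref{Free}). The second is that the vertex groups higher in the hierarchy are not free. We make them virtually free by Dehn filling the subgroups on which $d$ is inner. This can create new splittings, but a Whitehead argument shows that the orders of their edge groups are divisible by $p$, which makes them harmless (Proposition~\ref{Reduction}).

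As in \cite{Wyk}, a subgroup of an abstract or profinite group is \emph{accessible} if it is a vertex group in a decomposition of that group as a finite graph of groups with finite edge groups, in the respective category. A subset of $\Gamma$ is \emph{separable} if it is closed in the profinite topology.

\begin{theorem}\label{B}
Let $\Gamma\in\cS$ and let $\Delta\leq\Gamma$ be separable. Then $\Delta$ is accessible in $\Gamma$ if and only if $\Db$ is accessible in $\Gh$. Moreover, let $K\leq\Db$ be finite, and assume one of the following:
\begin{enumerate}[(i)]
\item $K$ is trivial or has prime-power order;
\item $\Gamma$ is hyperbolic and virtually compact special, and either $K$ is soluble, or $\Delta$ is virtually free, or $K$ is conjugate in $\Db$ to a subgroup of $\Delta$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\Gh=\Db\amalg_K L$ for some closed subgroup $L\leq\Gh$;
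\item $\Gamma=\Delta\ast_X\Lambda$ for some $\Lambda\leq\Gamma$ and some $X\leq\Delta$ conjugate to $K$ in $\Db$.
\end{enumerate}
\end{theorem}

For virtually free $\Gamma$, finitely generated subgroups are separable and (ii) always holds, so we recover \cite[Theorem 1.2]{Wyk}. The case $K=1$ recognises all free factors throughout $\cS$, and so removes the restrictions on the factor in \cite{JSZ}. Separability cannot be omitted. We do not know whether the assumption on $K$ can be; see Remark~\ref{Sharp}. When no factor is prescribed, we obtain the following.

\begin{corollary}\label{C}
Let $\Gamma\in\cS$.
\begin{enumerate}[(a)]
\item $\Gamma$ is a non-trivial free product if and only if $\Gh$ is a non-trivial free profinite product.
\item If $\Gamma$ is one-ended, then so is every finitely generated residually finite group with the same profinite completion.
\item If $\Gh$ is a free profinite group, then $\Gamma$ is free.
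\end{enumerate}
\end{corollary}

Section~\ref{S2} collects background on trees, special groups and derivations. Section~\ref{S3} studies free splittings under Dehn filling. We prove Theorem~\ref{A} in Section~\ref{S4}, and deduce Theorem~\ref{B} and Corollary~\ref{C} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}
We write $U\nf G$ for a normal subgroup of finite index. A subgroup is \emph{fully separable} if all its finite-index subgroups are separable in the ambient group; its closure is then its profinite completion. Virtual retracts of residually finite groups are fully separable.

\subsection{Abstract and Profinite Trees}
Actions on abstract trees are without inversions, and paths do not backtrack. We write $G_x$ for the stabiliser of $x$, and call a subgroup \emph{elliptic} if it fixes a vertex. A \emph{direction} at a vertex is an incident edge. A $G$-tree is \emph{malnormal} if distinct edges have trivially intersecting stabilisers. If a finitely generated group acts cocompactly with finitely generated edge stabilisers, then its vertex stabilisers are finitely generated.

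A \emph{family} $\Hs$ of subgroups is non-empty and closed under conjugation and taking subgroups. We restrict it to a subgroup $A$ by keeping the members contained in $A$. A \emph{free splitting relative to $\Hs$} is a minimal tree with at least one edge and trivial edge stabilisers, in which the members of $\Hs$ are elliptic. A \emph{relative free factor} is the whole group or a vertex stabiliser in such a splitting. By Grushko's theorem, a finitely generated group is the free product of a free group and finitely many relative free factors which have no free splitting relative to $\Hs$.

Now let $G$ be the profinite fundamental group of a finite graph of profinite groups with finite edge groups $G(e)$, and let $\bT$ be its profinite structure tree \cite[Section 6.3]{Rib}. There is an exact sequence
\begin{equation}\label{Exact}
0\to\bigoplus_e\F[[G/G(e)]]\to\F[[V(\bT)]]\to\F\to0.
\end{equation}
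Every finite subgroup of $G$ fixes a vertex of $\bT$ \cite[Theorem 2.10]{ZM}. A subgroup which fixes distinct vertices $\alpha,\beta$ fixes an edge incident at $\alpha$ \cite[Proposition 2.1.6(c) and Corollary 4.1.6]{Rib}.

\subsection{Special Groups}
A compact special cube complex has a finite cover which admits a local isometry to the Salvetti complex of a finitely generated right-angled Artin group. A local isometry between compact connected complexes of this kind induces the inclusion of a virtual retract \cite{HW}. Finitely generated abelian subgroups of right-angled Artin groups are virtual retracts as well \cite{Min21}. In the hyperbolic case we need the following.

\begin{theorem}\label{Special}
Let $G$ be hyperbolic and virtually compact special.
\begin{enumerate}[(a)]
\item Quasiconvex subgroups of $G$ are fully separable and virtually compact special \cite{HW}.
\item The product of two quasiconvex subgroups is separable \cite{Min06}.
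\item Some finite-index subgroup of $G$ is built from trivial groups by finitely many amalgams and HNN extensions, each over a subgroup which is quasiconvex and malnormal in the resulting group \textup{(}\cite[Theorem 3.30]{AGM}, applied to the hyperplane hierarchy\textup{)}.
\item Let $C_1,\dots,C_r$ be a malnormal collection of quasiconvex subgroups. There are $C_i^\circ\nf C_i$ such that, for any $C_i'\nf C_i$ with $C_i'\leq C_i^\circ$, some $U\nf G$ satisfies $U\cap C_i=C_i'$ for all $i$.
\end{enumerate}
\end{theorem}

Part (d) is the Malnormal Special Quotient Theorem \cite{Wis,AGM}, combined with the embedding of peripheral quotients in long Dehn fillings \cite{Osi}. The next statement combines \cite{BF} and \cite{Kap} with \cite[Theorem 13.3]{Wis}.

\begin{theorem}\label{Acyl}
Let $G$ act cocompactly on a tree with finitely generated free vertex and edge stabilisers, so that all sufficiently long paths have trivial stabiliser. Then $G$ is hyperbolic and virtually compact special, and its vertex stabilisers are quasiconvex.
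\end{theorem}

\subsection{Derivations}
Fix a prime $p$. A derivation $d\colon G\to M$ in a left module satisfies $d(gh)=d(g)+gd(h)$. It defines an affine action $g\cdot m=gm+d(g)$ on $M$, and $d|_H$ is inner exactly when $H$ fixes a point. We then call the subgroup $H$ \emph{inner}.

\begin{definition}
A derivation of $G$ is \emph{geometric} if its inner subgroups are precisely the elliptic subgroups of some $G$-tree with finite edge stabilisers. The class $\cD$ consists of the finitely generated residually finite groups $G$ for which every derivation $G\to\F[[\widehat G]]^I$ is geometric, for every set $I$.
\end{definition}

Theorem~\ref{A} asserts that $\cS\subseteq\cD$. We use two known results.

\begin{theorem}[Corollary IV.2.8 and Remark IV.2.9 in \cite{DD}]\label{DD}
Every derivation of a group $G$ in a projective $\F[G]$-module is geometric.
\end{theorem}

\begin{theorem}[Corollary 5.6 in \cite{GJ}]\label{GJ}
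If $G$ is finitely generated and virtually free, then $\F[[\widehat G]]$ is a direct union of free $\F[G]$-modules.
\end{theorem}

For a profinite space $Y$, we regard $\F[[Y]]$ as the space of $\F$-valued measures on clopen sets, and write $\eps$ for the total mass. If a profinite group $H$ acts freely on $Y$, then $Y\cong H\times(H\backslash Y)$, so $\F[[Y]]$ is a product of copies of $\F[[H]]$. Thus a derivation $G\to\F[[\widehat G]]^I$ restricts on a fully separable subgroup $A$ to a derivation $A\to\F[[\widehat A]]^J$.

Given $d\colon G\to\F[[\widehat G]]$ and $V\nf G$, the map $\chi_V(h)=d(h)(\widehat V)$ is a homomorphism $V\to\F$. If $\operatorname{tr}\colon H_1(G,\F)\to H_1(V,\F)$ is the transfer, then
\begin{equation}\label{Transfer}
\eps d=\chi_V\circ\operatorname{tr}.
\end{equation}
Indeed, let $t$ run over a transversal and write $tg=h_tt'$ with $h_t\in V$ and $t'$ in the transversal. Then $\eps d(g)=\sum_t(d(tg)-d(t))(\widehat V)=\sum_t\chi_V(h_t)$.

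Call a group \emph{admissible} if it is finitely generated, torsion-free, and induces the full profinite topology on each cyclic subgroup. Such groups are residually finite, and their finitely generated subgroups are admissible. Torsion-free virtually compact special groups are admissible.

\begin{lemma}\label{Basic}
Let $\Gamma$ be admissible and let $d\colon\Gamma\to\F[[\Gh]]^I$ be a derivation.
\begin{enumerate}[(a)]
\item A non-trivial element of $\Gamma$ fixes at most one point.
\item If $H\leq\Gamma$ is not inner, there are $V\nf\Gamma$ and a $V$-module map $\lambda\colon\F[[\Gh]]^I\to\F[[\widehat V]]$ such that $\eps\lambda d$ is non-zero on $H\cap V$.
\item Every fully separable subgroup isomorphic to $\Z^2$ is inner.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $m$ be a measure invariant under $g\neq1$, and let $U\nf\Gamma$. Choose a smaller $U'\nf\Gamma$ modulo which $\langle g\rangle\cap U$ has order divisible by $p$. The image of $m$ in $\F[\Gamma/U']$ is constant on the orbits of this group, so its image in $\F[\Gamma/U]$ is zero. Hence $m=0$.

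(b) Consider the reductions $H\to\F[\Gamma/V]$ of the coordinates of $d$. A reduction which vanishes on $H\cap V$ is a derivation of the finite group $HV/V$ in a free module, and so is inner. If all reductions are inner, then $H$ is inner by compactness. Hence some reduction has a non-zero coefficient on $H\cap V$, say at $Vg$. Let $\lambda$ take that coordinate, multiply on the right by $g^{-1}$ and restrict to $\widehat V$.

(c) We may assume $\Gamma=\Z^2$. For $V\nf\Gamma$, the mod $p$ transfer from $V$ to $pV$ vanishes. Apply (b) and \eqref{Transfer}.
\end{proof}

Part (a) of the next lemma is a form of the relative Stallings theorem.

\begin{lemma}\label{Index}
Let $G$ be finitely generated.
\begin{enumerate}[(a)]
\item If $G$ is torsion-free and has no free splitting relative to a family $\Hs$, then neither does any $V\nf G$.
\item If $G$ has an admissible finite-index subgroup in $\cD$, then $G\in\cD$.
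\end{enumerate}
\end{lemma}
\begin{proof}
Let $V\nf G$ be torsion-free and let $T$ be a $V$-tree with trivial edge stabilisers. The finite $\F$-combinations of vertices with coefficient sum $1$ form an affine space $E$, modelled on the free module spanned by the edges. A subgroup fixes a point of $E$ if and only if it is elliptic, since it must preserve the support of that point. The coinduced affine $G$-space $\operatorname{Map}_V(G,E)$ is modelled on a free $\F[G]$-module. A subgroup $H$ fixes a point in it as soon as $H\cap V$ does, because either $H$ is finite or the fixed point of $H\cap V$ is unique. Theorem~\ref{DD} therefore gives a $G$-tree with finite edge stabilisers in which $H$ is elliptic if and only if all $G$-conjugates of $H\cap V$ are elliptic in $T$. This proves (a).

For (b), let $V$ be the normal core of the given subgroup, and let $T$ witness that $d|_V$ is geometric. Finite subgroups of $G$ are inner, as they act freely on $\widehat G$. Together with Lemma~\ref{Basic}(a), this shows that $H$ is inner if and only if $H\cap V$ is. The tree above then witnesses that $d$ is geometric.
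\end{proof}

\begin{lemma}\label{Collapse}
Let $G$ be residually finite and let $d\colon G\to\F[[\widehat G]]$ be a derivation with $\eps d\neq0$. Let $S$ be a $G$-tree with finite edge stabilisers and inner vertex stabilisers. After collapsing all edges whose stabiliser has order divisible by $p$, the group $G$ fixes no vertex.
\end{lemma}
\begin{proof}
Choose an equivariant map $v\mapsto m_v$ from the vertices of $S$ to the affine space. If $v,w$ bound a collapsed edge, then $m_v-m_w$ is invariant under an element of order $p$, so $\eps(m_v)=\eps(m_w)$. If $g$ fixes the image of $v$, it follows that $\eps(m_v)=\eps(m_{gv})=\eps(m_v)+\eps d(g)$, so $\eps d(g)=0$.
\end{proof}

\section{Free Splittings and Dehn Filling}\label{S3}
The goal of this section is Proposition~\ref{Reduction}, which reduces one step of a hierarchy to graphs of virtually free groups.

\subsection{Patterns}
Let $A$ be a finitely generated torsion-free group with a family $\Hs$. A \emph{Grushko tree} is a minimal $A$-tree, possibly a point, with trivial edge stabilisers, whose elliptic subgroups are exactly the members of $\Hs$. If $A$ has one, so do its finitely generated subgroups.

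A \emph{pattern} is an $A$-set $\Es$ with finitely many orbits and finitely generated stabilisers $A_e$. For an $A$-tree $S$, let $S_e$ be the union of the axes of the elements of $A_e$. This is empty if $A_e$ is elliptic, and is the minimal $A_e$-subtree otherwise. The \emph{weight} of an edge $s$ is
\[
w(s)=|\{e\in\Es : s\subseteq S_e\}|.
\]
It is finite when $s$ has finite stabiliser, and is unchanged by collapsing other orbits of edges. We use the same terms for groups with torsion. The pattern is \emph{thick} if every edge of every free splitting relative to $\Hs$ has weight at least $2$.

The first lemma uses an unfolding move of the kind found in \cite{DF,Tou}.

\begin{lemma}\label{Unfold}
Let $\Gamma$ be finitely generated and torsion-free, with no free splitting relative to $\Hs$. Let $\Theta$ be a cocompact $\Gamma$-tree with finitely generated edge stabilisers in which the members of $\Hs$ are elliptic. There is another such tree $\Theta'$, with non-trivial edge stabilisers, such that:
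\begin{enumerate}[(a)]
\item the edges at each vertex form a thick pattern for its stabiliser;
\item each vertex or edge stabiliser is a relative free factor of a vertex or edge stabiliser of $\Theta$, respectively;
\item $\Theta'$ is malnormal if $\Theta$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) fails at $v$. Then $\Gamma_v$ has a relative free splitting $S$ with one orbit of edges, of weight at most $1$. At most one $\Gamma_v$-orbit of edges $e$ at $v$ has $S_e\neq\emptyset$. Replace $v$ equivariantly by $S$. If $S_e=\emptyset$, attach $e$ at a vertex fixed by $\Gamma_e$. Otherwise, replace $e$ by the cone on $S_e$ with apex at the other end of $e$. As there are no inversions, the second case occurs at no more than one end of any edge.

The resulting complex is contractible. If the weight is $0$, it is a tree. If the weight is $1$, each edge of $S$ lies in exactly one triangle, and collapsing the triangles from these edges leaves a tree. In that case $e$ has been replaced by edges with stabilisers $\Gamma_e\cap\Gamma_y$, one for each vertex $y$ of $S_e$. These groups intersect pairwise trivially. So (b) and (c) are preserved, apart from the possible appearance of edges with trivial stabiliser.

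By Grushko's theorem, the move decreases $\sum(2\operatorname{rank}\Gamma_v-1)$, summed over the orbits of vertices with $\Gamma_v\neq1$. Hence (a) holds after finitely many moves. Since $\Gamma$ has no relative free splitting, it preserves a component of the forest obtained by deleting all edges with trivial stabiliser. This deletion changes no weights, and we let $\Theta'$ be that component.
\end{proof}

Next we need a version of Whitehead's cut vertex lemma; compare \cite{CM,GH,Wil}.

\begin{definition}
A \emph{defect} at a vertex $x$ of a Grushko tree $T$ consists of a non-empty finite set $D$ of directions at $x$, at most one further direction $u\notin D$ at $x$, and at most one index $e_0\in\Es$, such that:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $gD\cap D=\emptyset$ for $1\neq g\in A_x$, and some direction at $x$ is not in $D\cup\{u\}$;
\item if $e\neq e_0$ and $T_e$ has a direction in $D$, then all its directions at $x$ are in $D\cup\{u\}$;
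\item if both $u$ and $e_0$ are present, then $u\subseteq T_{e_0}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Whitehead}
If $A$ has a Grushko tree and $\Es$ is thick, then some Grushko tree has no defects.
\end{lemma}
\begin{proof}
Choose $T$ to minimise $\sum(2w(s)-3)$, summed over the orbits of edges. Every term is positive. Suppose that there is a defect at $x$.

By (D1), we can equivariantly pull $D$ off $x$ along a new edge $s$, obtaining another Grushko tree. Let $\Es_1$ be the set of $e\neq e_0$ for which $T_e$ contains $u$ and a direction in $D$; it is empty if $u$ is absent. By (D2), we have $2\leq w(s)\leq|\Es_1|+1$. Thus $u$ is present and we may pick $e\in\Es_1$.

We claim that $u\notin A_xD$. Suppose $u\in gD$, so that $g\neq1$. Then $gu\notin D$, since otherwise $g^2D$ meets $D$, whereas $g^2\neq1$. Hence $T_e$ has a direction in $gD$ and a direction outside $gD\cup\{gu\}$. The $g$-translate of (D2) forces $e=ge_0$, and (D3) gives $gu\subseteq T_e$. But then $gu\in D\cup\{u\}$ by (D2), a contradiction.

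We can therefore pull $D\cup\{u\}$ off $x$ along a new edge $s'$, and then pull $D$ off the new vertex along $s$. The edges $s,s',u$ lie in distinct orbits and meet at a trivalent vertex with trivial stabiliser. The other end of $u$ is not in the orbit of this vertex, so collapsing the orbit of $u$ gives a Grushko tree. By (D2) and (D3), an index contributing to $w(s')$ contributes to $w(u)$ and is not in $\Es_1$. Hence $w(s)+w(s')\leq w(u)+1$. Replacing $u$ by $s$ and $s'$ has thus decreased the sum, a contradiction.
\end{proof}

\subsection{Fillings}
Let $T$ be a Grushko tree for $A$ and let $\Es$ be a pattern. Let $U_n\nf A$ be a descending chain such that:
\begin{enumerate}[label=(F\arabic*)]
\item each $g\neq1$ has order divisible by $p$ modulo $U_n$ for large $n$;
\item $\bigcap_nQU_n=Q$ whenever $Q=A_e\cap A_x$ with $e\in\Es$ and $x$ a vertex of $T$.
\end{enumerate}
These conditions do not depend on $T$. Let $N_n$ be generated by the groups $H\cap U_n$ for $H\in\Hs$. The \emph{filling} of $A$ is $\dot A=A/N_n$. A dot will always denote an image modulo $N_n$, with $n$ suppressed.

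As $N_n$ is generated by elliptic elements, $\dot T=N_n\backslash T$ is a tree. It has trivial edge stabilisers and finite vertex stabilisers $A_x/(A_x\cap U_n)$. So $\dot T$ is locally finite, $\dot U_n$ acts freely on it, and $\dot A$ is virtually free. Every finite subtree of $T$ embeds in $\dot T$ for large $n$. The set $\dot\Es=N_n\backslash\Es$ is a pattern for $\dot A$, with stabilisers $\dot A_e$.

\begin{lemma}\label{Fill}
For large $n$, the following hold for all $e\in\Es$.
\begin{enumerate}[(a)]
\item $A_e\cap N_n$ is generated by the groups $H\cap U_n$ with $H\in\Hs$ and $H\leq A_e$.
\item $\dot T_e=(A_e\cap N_n)\backslash T_e$, and this is the union of the axes of $\dot A_e$.
\item If $e'\neq e$ and $T_e\cap T_{e'}$ contains an edge, then $\dot e'\neq\dot e$.
\end{enumerate}
Moreover, an edge of $T$ whose image lies in $\dot T_e$ for infinitely many $n$ lies in $T_e$.
\end{lemma}
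\begin{proof}
Everything is clear if $A_e$ is elliptic, so assume it is not. Let $x\in T_e$ be a vertex and put $Q=A_e\cap A_x$. The group $A_x$ acts freely on the directions at $x$. Hence by (F2), two distinct $Q$-orbits of directions have disjoint images for large $n$. Applied to the first edge of the geodesic from $T_e$ to a given edge outside it, this proves the last assertion.

Let $M$ be generated by the groups in (a). As $A_e\backslash T_e$ is finite, the same observation shows that $M\backslash T_e\to\dot T$ is locally injective for large $n$. It is a map of trees, so it is injective. Since edge stabilisers are trivial, any element of $N_n$ which carries an edge of $T_e$ into $T_e$ lies in $M$. This gives (a), (c) and the equality in (b). Finally, $\dot T_e$ is cocompact and has no leaves for large $n$, so it is minimal.
\end{proof}

The next lemma controls the splittings which a filling creates. The persistence of non-splitting under Dehn filling was studied under different hypotheses in \cite{GM}.

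\begin{lemma}\label{Persist}
Suppose that $\Es$ is thick and $n$ is large. In any minimal $\dot A$-tree whose edge stabilisers are finite of order prime to $p$, every edge has weight at least $2$ with respect to $\dot\Es$.
\end{lemma}
\begin{proof}
Choose $T$ without defects. If $T$ is a point then $\dot A$ is finite and there is nothing to prove. Otherwise, suppose that for infinitely many $n$ there is a tree $S$ as in the statement with an edge $s$ of weight at most $1$.

Fix one such $n$, taken large, and an equivariant map $\phi$ from the vertices of $\dot T$ to those of $S$. Only finitely many edges of $\dot T$ have endpoints whose images are separated by $s$. So the two sides of $s$ partition the ends of $\dot T$ into clopen sets $\Omega,\Omega^*$. Both are non-empty, because $s$ lies on an axis. If $s\not\subseteq S_{\dot e}$, then all but finitely many points of any $\dot A_e$-orbit in $\dot T$ are mapped to one side of $s$. Thus at most one index $\dot e$ is \emph{split}, in the sense that $\dot T_e$ has ends in both $\Omega$ and $\Omega^*$.

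Root $\dot T$ at an edge, chosen in the tree of the split index if there is one. Call a vertex \emph{mixed} if the ends beyond it meet both $\Omega$ and $\Omega^*$. There are finitely many mixed vertices. There is at least one: otherwise every tree through the root edge would be split, and that edge has weight at least $2$ by Lemma~\ref{Fill}(c). Let $y_n$ be a mixed vertex farthest from the root, and let $u_n$ be its direction towards the root. Let $e_n$ be the split index, provided that it exists and its tree contains $y_n$. That tree then contains $u_n$.

The finite stabiliser of $y_n$ fixes a vertex of $S$, say on the side of $\Omega^*$. Let $D_n$ consist of the directions at $y_n$, other than $u_n$, which lead into $\Omega$. Then $D_n$ is non-empty, and $(D_n,u_n,e_n)$ satisfies (D2), (D3) and the second half of (D1). Suppose that $g$ fixes $y_n$ and $gD_n\cap D_n\neq\emptyset$. Then the $\Omega$-side of $s$ meets its $g$-translate, while $g$ fixes a vertex on the other side. Hence $gs=s$, and $g$ has order prime to $p$.

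Now let $n$ vary. After translating and passing to a subsequence, $y_n$ is the image of a fixed vertex $x$, and $D_n$ contains the image of a fixed direction at $x$. By a diagonal argument, we may assume that each of the statements
\[
\dot a\in D_n,\qquad \dot a=u_n,\qquad \dot e=e_n
\]
is eventually true or eventually false, for each direction $a$ at $x$ and each $e$ with $x\in T_e$. Define $D$, $u$ and $e_0$ by the statements which are eventually true. There is at most one $u$ since $\bigcap U_n=1$. By Lemma~\ref{Fill}, there is at most one $e_0$, and (D3) holds. Condition (D2) passes to the limit directly.

If $g\in A_x$ and $gD\cap D\neq\emptyset$, then $\dot g$ eventually has order prime to $p$, so $g=1$ by (F1). In particular $D$ is finite. The second half of (D1) is automatic if $A_x$ is infinite, and is inherited from $\dot T$ if $A_x=1$. We have found a defect in $T$, a contradiction.
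\end{proof}

\subsection{Filling a derivation}
Let $d\colon G\to\F[[\widehat G]]$ be a derivation and let $N\trianglelefteq G$ be generated by inner subgroups. An element $h$ of one of these subgroups has $d(h)=(1-h)m$ for some $m$, and this vanishes in $\F[[\widehat{G/N}]]$. So $d$ descends to a derivation $G/N\to\F[[\widehat{G/N}]]$ with the same total mass, for which the images of inner subgroups are inner.

\begin{lemma}\label{Weak}
Let $\Gamma$ be admissible and let $d\colon\Gamma\to\F[[\Gh]]^I$ be a derivation. If $\Gamma$ is a free product of inner subgroups and a free group, then $d$ is geometric.
\end{lemma}
\begin{proof}
Write $\Gamma=P_1\ast\dots\ast P_m\ast F_r$ with the $P_i$ non-trivial and inner, $F_r$ free of rank $r$, and $m+2r$ minimal. Let $T$ be the associated tree and $\Hs$ its family of elliptic subgroups. As edge stabilisers are trivial, a non-elliptic subgroup contains a hyperbolic element. So suppose for a contradiction that $\langle g\rangle$ is inner for some hyperbolic $g$.

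Let $B$ be a relative free factor of least rank containing $g$. It has no free splitting relative to $\Hs$ in which $g$ is elliptic. By Kurosh's theorem, $B$ is a free product of conjugates of $j$ of the $P_i$ and a free group of rank $t$, where $j+2t\geq2$. It has a complement which is a free product of conjugates of the other $P_i$ and a free group of rank $r-t$. By minimality of $m+2r$, the group $B$ is not inner. Lemma~\ref{Basic}(b) gives $V\nf B$ and $d'=\lambda d\colon V\to\F[[\widehat V]]$ with $\eps d'\neq0$.

Let $\Es$ be the pattern for $V$ consisting of two copies of $B/\langle g\rangle$. Its weights in relative free splittings are even, and are non-zero by Lemma~\ref{Index}(a). So $\Es$ is thick. Any cofinal chain $U_n\nf V$ satisfies (F1) and (F2), the groups $Q$ being trivial. Take $n$ large and descend $d'$ to the virtually free group $\dot V$.

By Theorem~\ref{GJ}, some free submodule contains the values of this derivation and a fixed point of each $\dot V_e$. Theorem~\ref{DD} gives a $\dot V$-tree with finite edge stabilisers and inner vertex stabilisers in which every $\dot V_e$ is elliptic. Collapse it as in Lemma~\ref{Collapse} and pass to the minimal subtree. This has an edge, of weight $0$, contrary to Lemma~\ref{Persist}.
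\end{proof}

A \emph{triple} $(\Gamma,\Theta,d)$ consists of an admissible group $\Gamma$, a cocompact $\Gamma$-tree $\Theta$ with finitely generated separable edge stabilisers, and a derivation $d\colon\Gamma\to\F[[\Gh]]^I$ which is geometric on each vertex stabiliser. A finite-index subgroup of a free factor of $\Gamma$, acting on a minimal subtree of $\Theta$, gives another triple, which we call \emph{derived}. Its edge stabilisers have finite index in free factors of the original ones.

Given a triple, let $\Hs$ be the family of subgroups which are both inner and elliptic in $\Theta$. Each $\Gamma_v$ has a Grushko tree $T_v$, which we choose equivariantly. The edges $e$ at $v$ form a pattern, with subtrees $T_{v,e}\subseteq T_v$. A cofinal chain $U_n\nf\Gamma$ induces chains in the $\Gamma_v$ satisfying (F1) and (F2). Define the \emph{filling}
\[
\dot\Gamma=\Gamma/\langle H\cap U_n : H\in\Hs\rangle.
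\]
For large $n$, the filled edge groups embed in the filled vertex groups by Lemma~\ref{Fill}(a). Comparing presentations, $\dot\Gamma$ is the fundamental group of the resulting graph of virtually free groups. Its Bass--Serre tree is the quotient $\dot\Theta$ of $\Theta$. The finite-index subgroup $\dot U_n$ acts on $\dot\Theta$ with finitely generated free vertex and edge stabilisers.

\begin{proposition}\label{Reduction}
Let $(\Gamma,\Theta,d)$ be a triple. Suppose that every derived triple has a cofinal chain whose fillings lie in $\cD$ for large $n$. Then $d$ is geometric.
\end{proposition}
\begin{proof}
By Lemma~\ref{Weak}, it suffices to show that a relative free factor $B$ with no free splitting relative to $\Hs$ is inner. If it is not, Lemma~\ref{Basic}(b) gives $V\nf B$ and $d'=\lambda d\colon V\to\F[[\widehat V]]$ with $\eps d'\neq0$. By Lemma~\ref{Index}(a), $V$ has no relative free splitting. Let $\Theta'$ be the $V$-tree given by Lemma~\ref{Unfold}.

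Take the chain in $V$ provided by the hypothesis. If $C'$ is a relative free factor of $C$ and $P\in\Hs$, then $C'\cap P$ is trivial or equal to $C\cap P$. Hence (F2) still holds at the vertices of $\Theta'$. The filling $\dot V$ depends only on $\Hs$ and the chain, so it acts on $\dot\Theta'$ as described above. Take $n$ large enough that $\dot V\in\cD$, that Lemma~\ref{Persist} applies at every vertex, and that every $\dot V_e$ is infinite or has order divisible by $p$.

Descend $d'$ to $\dot V$. Since $\dot V\in\cD$, Lemma~\ref{Collapse} yields a $\dot V$-tree $S$ without a global fixed vertex whose edge stabilisers are finite of order prime to $p$. Each $\dot V_e$ fixes at most one vertex of $S$. If all the $\dot V_v$ were elliptic in $S$, they would therefore fix a common vertex, and so would $\dot V$. Thus some edge $s$ of $S$ lies on an axis of some $\dot V_v$.

Consider the vertices and edges of $\dot\Theta'$ whose stabiliser has an axis through $s$. They form a non-empty subgraph. It is finite, because $s$ has finite stabiliser and finitely generated groups act cocompactly on their minimal subtrees. So it has a vertex $v$ of valence at most $1$. Then $s$ has weight at most $1$ in the minimal $\dot V_v$-subtree of $S$, contrary to Lemma~\ref{Persist}.
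\end{proof}

\section{Derivations of Special Groups}\label{S4}
In this section we prove Theorem~\ref{A}, first for malnormal graphs of free groups, then for hyperbolic groups, and finally in general. Each case provides the fillings needed for the next. We call an object \emph{periodic} if its orbit is finite, and begin with a gluing argument in the spirit of \cite{Lei} and \cite{Ago}.

\begin{lemma}\label{Glue}
Let $G$ act cocompactly on a tree $S$.
\begin{enumerate}[(a)]
\item Let $L_v$ and $L_e$ be an equivariant system of non-empty finite affine spaces over $\F$, with surjective affine maps $L_v\to L_e$ for $e$ incident at $v$. Suppose that for some $G_0\nf G$, each $G_0\cap G_v$ acts trivially on $L_v$. Then every element of every $L_v$ extends to a periodic compatible choice of elements over all of $S$.
\item Suppose that the action is free. Consider a $G$-invariant system of affine equations whose variables take values in finite $\F$-vector spaces. Suppose that each variable is equivariantly assigned a non-empty subtree of $S$, that each vertex lies in finitely many of these, and that the subtrees of the variables in any one equation share a vertex. Then for each vertex $x$, every solution agrees with a periodic solution on all variables whose subtrees contain $x$.
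\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N$ be a common multiple of the $|L_v|$, and let $\widetilde L_v$ consist of $N/|L_v|$ copies of $L_v$. If $e$ joins $v$ to $w$, all fibres of $\widetilde L_v$ and $\widetilde L_w$ over $L_e$ have size $N/|L_e|$. Choose a bijection $\widetilde L_v\to\widetilde L_w$ over $L_e$ for one edge in each $G_0$-orbit, and extend equivariantly. This defines an $N$-sheeted covering of $S$. Its $N$ components are compatible choices, and $G_0$ permutes them.

(b) For a vertex or edge $x$, let $L_x$ be the projection of the solution space to the variables whose subtrees contain $x$. A compatible choice gives each variable a single value, as its subtree is connected, and these values satisfy every equation. Apply (a).
\end{proof}

\begin{proposition}\label{Free}
Let $\Gamma$ act cocompactly on a malnormal tree $\Theta$ with finitely generated free vertex and edge stabilisers. Then $\Gamma\in\cD$.
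\end{proposition}
\begin{proof}
By Theorem~\ref{Acyl}, $\Gamma$ is admissible. Let $d$ be a derivation. The hypotheses pass to free factors, so by Lemma~\ref{Weak} it suffices to show that $\Gamma$ is inner when it has no free splitting. Apply Lemmata~\ref{Unfold} and~\ref{Whitehead} with $\Hs=\{1\}$. We may then assume that the edge stabilisers are non-trivial, and that each $\Gamma_v$ acts freely and minimally on a tree $T_v$ with no defects and with all weights at least $2$.

By Lemma~\ref{Basic}(a), it is enough to show that each $\Gamma_v$ is inner. The properties just listed pass to finite-index subgroups. So by Lemma~\ref{Basic}(b), we need only show that $\eps d(\gamma)=0$ whenever $d$ takes values in $\F[[\Gh]]$ and $\gamma$ fixes a vertex of $\Theta$.

A \emph{flow} on a locally finite tree is a $1$-cycle over $\F$, possibly of infinite support. If a group $C$ acts freely and cocompactly, the flows invariant under a finite-index subgroup $C'$ form $H_1(C',\F)$, and inclusions between these spaces are transfers. For an edge $e$ joining $v$ to $w$, this identifies the periodic flows on $T_{v,e}$ with those on $T_{w,e}$.

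There are finitely many orbits of tuples $(v,s,e,e')$ with $s$ an edge of $T_{v,e}\cap T_{v,e'}$. As $\Theta$ is malnormal, there is thus an $r$ such that $T_{v,e}$ and $T_{v,e'}$ share fewer than $r$ edges whenever $e\neq e'$. Apply Lemma~\ref{Glue}(b) to the flow equations on $T_{v,e}$, assigning to each edge its $2r$-neighbourhood. It lets us choose, equivariantly, finite $\Gamma_e$-invariant vector spaces $L_e$ of periodic flows with this property: on each ball of radius $2r$ in $T_{v,e}$ or $T_{w,e}$, every flow agrees with a member of $L_e$.

\textbf{Claim:} For each edge $e$ at $v$, every flow on $T_v$ is a sum $\sum_{e'\neq e}c_{e'}$ over the other edges at $v$, with $c_{e'}\in L_{e'}$.

Such sums are locally finite, and they form a compact subspace of the space of flows. If the claim fails, some finitely supported $1$-cochain $\alpha$ vanishes on every $L_{e'}$ with $e'\neq e$, but not on every flow. Write $\alpha=\delta\phi$. The function $\phi$ induces a locally constant function on the ends of $T_v$. The latter is not constant, since coboundaries of finitely supported functions vanish on flows.

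Root $T_v$ at an edge of $T_{v,e}$, and call a vertex \emph{mixed} if $\phi$ is non-constant on the ends beyond it. If no vertex is mixed, we may alter $\phi$ at finitely many vertices to make $\alpha$ supported exactly on the root edge. This edge lies in some $T_{v,e'}$ with $e'\neq e$, so $\alpha$ does not vanish on $L_{e'}$, a contradiction.

Otherwise, let $y$ be a mixed vertex of greatest depth $m$. Altering $\phi$ at finitely many vertices, we may assume that all edges in the support of $\alpha$ have endpoints of depth at most $m+1$. Let $\pi$ be the path which begins with the root edge and ends at $y$, and let $u$ be its last edge. Put $e_0=e$ if $y\in T_{v,e}$. If not, let $e_0$ be the index, if there is one, whose tree contains the last $r$ edges of $\pi$.

Each direction at $y$ other than $u$ leads to a single value of $\phi$ on ends. Let $D$ consist of the directions leading to one chosen value among these. Then $(D,u,e_0)$ satisfies (D1) and (D3), so it violates (D2). Hence for some $e'\neq e_0$, the tree $T_{v,e'}$ contains a bi-infinite geodesic through $y$ whose ends have different values. This geodesic is a flow on which $\alpha$ is non-zero. By the choice of $e_0$, we have $e'\neq e$, and $T_{v,e'}$ contains fewer than $r$ edges of $\pi$. So the support of $\alpha$ in $T_{v,e'}$ lies within distance $2r$ of $y$. Therefore $\alpha$ is non-zero on $L_{e'}$, a contradiction. This proves the claim.

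The class of $\gamma$ in the homology of its vertex group gives a $\Gamma$-invariant collection of flows $z_v$ on the trees $T_v$, zero outside one orbit of vertices. Orient $\Theta$ invariantly, and consider at each vertex the equation
\begin{equation}\label{Vertex}
\sum_{e\text{ ending at }v}c_e-\sum_{e\text{ starting at }v}c_e=z_v,\qquad c_e\in L_e.
\end{equation}
By the claim, its solutions project onto each $L_e$. By Lemma~\ref{Glue}(b), with the subtrees $T_{v,e}$, so do its $\Gamma_v$-periodic solutions. The affine span of finitely many orbits of periodic solutions thus gives a finite $\Gamma_v$-invariant affine space $L_v$ of solutions which projects onto each $L_e$.

The groups $\Gamma_v$ are fully separable by Theorems~\ref{Special}(a) and~\ref{Acyl}, so Lemma~\ref{Glue}(a) applies to $\Theta$. It gives a simultaneous solution $(c_e)$ of all the equations \eqref{Vertex} which is invariant under some $V\nf\Gamma$. Consider the Mayer--Vietoris sequence
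\[
\bigoplus_eH_1(V_e,\F)\longrightarrow\bigoplus_vH_1(V_v,\F)\longrightarrow H_1(V,\F),
\]
with sums over $V$-orbits. The first map sends $(c_e)$ to $(z_v)$, and the second sends $(z_v)$ to $\operatorname{tr}[\gamma]$. Hence $\operatorname{tr}[\gamma]=0$, and $\eps d(\gamma)=0$ by \eqref{Transfer}.
\end{proof}

\begin{proposition}\label{Hyperbolic}
Every hyperbolic virtually compact special group lies in $\cD$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Index}(b) and induction along the hierarchy of Theorem~\ref{Special}(c), it suffices to consider the following situation. The group $\Gamma$ is torsion-free, hyperbolic and virtually compact special, and $(\Gamma,\Theta,d)$ is a triple in which $\Theta$ is malnormal with quasiconvex edge stabilisers. Derived triples have the same properties. By Propositions~\ref{Reduction} and~\ref{Free} and Lemma~\ref{Index}(b), we need only find a cofinal chain for which $\dot\Theta$ is a malnormal $\dot U_n$-tree when $n$ is large.

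Say that distinct edges $e,e'$ at $v$ \emph{overlap} if $T_{v,e}\cap T_{v,e'}$ contains an edge. As in the previous proof, there are finitely many orbits of overlapping pairs, and each such intersection is a finite tree.

\textbf{Claim:} Every finite-index subgroup of $\Gamma$ contains some $U\nf\Gamma$ such that the images of $\Gamma_e$ and $\Gamma_{e'}$ in $\Gamma/U$ intersect trivially whenever $e,e'$ overlap.

By separability, the given subgroup contains some $W_1\nf\Gamma$ for which overlapping edges lie in distinct $W_1$-orbits. Let $C_1,\dots,C_r$ be the non-trivial stabilisers in $W_1$ of representatives of its orbits of edges. Apply Theorem~\ref{Special}(d) to them, and choose $W_2\nf\Gamma$ inside $W_1$ with $W_2\cap C_i\leq C_i^\circ$.

For overlapping $e,e'$, the set $\Gamma_{e'}(\Gamma_e\cap W_2)$ is separable and meets $\Gamma_e$ only in $\Gamma_e\cap W_2$. So there is $W_3\nf\Gamma$ inside $W_2$ such that any $c\in\Gamma_e$ and $c'\in\Gamma_{e'}$ which agree modulo $W_3$ lie in $W_2$. For each $i$, choose $R_i\nf W_1$ with
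\[
R_i\cap C_i=W_3\cap C_i,\qquad R_i\cap C_j=W_2\cap C_j\quad(j\neq i).
\]
Let $U$ be the normal core in $\Gamma$ of $W_3\cap\bigcap_iR_i$. It contains $W_3\cap\Gamma_e$ for every edge $e$. Suppose that $c,c'$ as above agree modulo $U$, and that $e$ lies in the $i$th orbit. Then $c'\in W_2\cap\Gamma_{e'}\leq R_i$, so $c\in R_i\cap\Gamma_e=W_3\cap\Gamma_e\leq U$. This proves the claim.

Take a cofinal chain $U_n$ of such subgroups. Let $e,e'$ overlap, let $x$ be a vertex of $T_{v,e}\cap T_{v,e'}$, and let $Q,Q'$ be its stabilisers in $\Gamma_e,\Gamma_{e'}$. These are free factors of quasiconvex subgroups, so $Q'Q$ is separable. The directions at $x$ in the two trees form finitely many orbits $Qa$ and $Q'b$. By separability of $Q'Q$, for large $n$ two such orbits have intersecting images only if they already meet, say in $a$. If $qa$ and $q'a$ have the same image, then $q$ and $q'$ agree modulo $U_n$. So $q\in U_n$, and that image is $\dot a$.

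Thus $T_{v,e}\cap T_{v,e'}\to\dot T_{v,e}\cap\dot T_{v,e'}$ is locally surjective, hence surjective, and its target is finite. Now a non-trivial element of $\dot U_n$ which fixes two edges of $\dot\Theta$ fixes two edges at a common vertex $\dot v$. Its axis in $\dot T_v$ lies in both of their subtrees, so these two edges lift to an overlapping pair. This contradicts the finiteness just proved.
\end{proof}

Without hyperbolicity, we cannot appeal to Theorem~\ref{Special}(d). Instead we show that the fillings are acylindrical for every chain.

\begin{proposition}\label{Combination}
Let $(\Gamma,\Theta,d)$ be a triple. If, for some $\kappa\geq1$, the pointwise stabiliser of every path of length $\kappa$ in $\Theta$ is inner, then $d$ is geometric.
\end{proposition}
\begin{proof}
The hypothesis passes to derived triples. Fix a cofinal chain. By Theorem~\ref{Acyl} and Propositions~\ref{Reduction} and~\ref{Hyperbolic}, it suffices to show that for large $n$, no non-trivial element of $\dot U_n$ fixes a path of length $n$ in $\dot\Theta$.

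For each oriented edge $e$ from $v$ to $w$ with $\Gamma_e$ not inner, both $T_{v,e}$ and $T_{w,e}$ are Grushko trees for $\Gamma_e$. Choose, equivariantly in $e$, a $\Gamma_e$-map $f\colon T_{w,e}\to T_{v,e}$ sending vertices to vertices and edges to possibly degenerate paths. Each edge lies in the images of finitely many edges. So $f$ induces a map $f_*$ on mod $2$ chains of arbitrary support, which is continuous for pointwise convergence.

A \emph{line} of $T_{v,e}$ is a non-degenerate geodesic, finite or infinite, whose endpoints, if any, have non-trivial stabiliser in $\Gamma_e$. Borrowing a term from \cite{BF}, a \emph{hallway} consists of a ray $v_0,e_1,v_1,\dots$ in $\Theta$, geodesics $\ell_i\subseteq T_{v_i}$ and edges $s_i\subseteq\ell_i$, such that for each $i\geq1$:
\begin{itemize}
\item $\ell_{i-1}$ is a line of $T_{v_{i-1},e_i}$, and $\ell_i$ is a line of $T_{v_i,e_i}$;
\item $f_*\ell_i=\ell_{i-1}$ and $s_{i-1}\subseteq f(s_i)$.
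\end{itemize}
The group $\Gamma$ acts freely on the pairs $(v_0,s_0)$, with finitely many orbits. Given $(v_{i-1},s_{i-1})$, there are finitely many choices for $(e_i,v_i,s_i)$. A non-empty pointwise limit of lines is a line, because vertices with trivial stabiliser have finite valence. So the hallways modulo $\Gamma$ form a compact metrisable space $\mathcal X$, on which the shift is continuous.

\textbf{Step 1:} If the desired conclusion fails, then $\mathcal X\neq\emptyset$.

For infinitely many $n$, take a non-trivial $g_n\in\dot U_n$ fixing a path of length $n$. It has an axis in the filled tree of each vertex of this path, and the axis lies in the subtrees of the adjacent edges of the path. By Lemma~\ref{Fill}, the maps $f$ descend to these subtrees. They carry axis to axis as mod $2$ chains, since the axis equals $\sum_jg_n^j[x,g_nx]$ for any vertex $x$.

We lift the path one edge at a time, writing $\ell_i^n\subseteq T_{v_i}$ for the full preimage of the axis. Given an edge $s_{i-1}\subseteq\ell_{i-1}^n$, choose the lift $e_i$ so that $s_{i-1}\subseteq T_{v_{i-1},e_i}$. Then
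\[
f_*(\ell_i^n\cap T_{v_i,e_i})=\ell_{i-1}^n\cap T_{v_{i-1},e_i},
\]
so there is an edge $s_i\subseteq\ell_i^n\cap T_{v_i,e_i}$ with $s_{i-1}\subseteq f(s_i)$.

After translating and passing to a diagonal subsequence, the $v_i,e_i,s_i$ are eventually independent of $n$, and each $\ell_i^n$ converges pointwise to some $\ell_i$. Finite subtrees eventually embed in the filled trees, so $\ell_i$ is a geodesic. It lies in the required subtrees $T_{v_i,e}$ by the last assertion of Lemma~\ref{Fill}. It cannot end at a vertex with trivial stabiliser in $\Gamma_e$, since the finitely many directions of $T_{v_i,e}$ there map bijectively to those of $\dot T_{v_i,e}$. We have constructed a hallway.

\textbf{Step 2:} Every line in a hallway is finite.

By shifting, it suffices to consider $\ell_0$. Every edge $s_0'$ of $\ell_0$ begins a sequence of edges $s_i'\subseteq\ell_i$, for $0\leq i\leq\kappa$, with $s_{i-1}'\subseteq f(s_i')$. These sequences fall into finitely many $\Gamma$-orbits, hence into finitely many orbits under the pointwise stabiliser of $[v_0,v_\kappa]$. This stabiliser is inner, so it fixes a vertex of $T_{v_0}$. Therefore $\ell_0$ is bounded.

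\textbf{Step 3:} $\mathcal X=\emptyset$.

In a hallway, the stabiliser in $\Gamma_{v_i}$ of each endpoint of $\ell_i$ is non-trivial and inner, so it fixes a unique point of the affine space. The two points $m,m'$ so obtained are distinct. Otherwise the two stabilisers would generate an inner subgroup of $\Gamma_{v_i}$ which is not elliptic in $T_{v_i}$. The map $f$ sends the endpoints of $\ell_i$ to those of $\ell_{i-1}$, and they have non-trivial stabilisers in $\Gamma_{e_i}$. So the pair $\{m,m'\}$ does not depend on $i$.

Suppose that $\mathcal X\neq\emptyset$, and take a minimal non-empty closed subset which the shift maps into itself. By Step~2, the orbit of $(v_0,s_0,\ell_0)$ takes countably many values, each on a closed set. By Baire's theorem, one of these sets has interior in the minimal subset, and by minimality a point of that interior returns to it. This gives a hallway, an index $j>0$ and an element $g\in\Gamma$ with $gv_0=v_j$ and $g\ell_0=\ell_j$. Then $g$ preserves $\{m,m'\}$, so $g^2=1$ by Lemma~\ref{Basic}(a). Hence $g=1$, contradicting $v_0\neq v_j$.
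\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
First let $\Gamma$ be virtually compact special. By Lemma~\ref{Index}(b), we may assume that $\Gamma=\pi_1Y$, where $Y$ is compact and has a local isometry to the Salvetti complex of a right-angled Artin group $R$. We regard $\Gamma$ as a subgroup of $R$, and the vertices of the universal cover $\widetilde Y$ as elements of $R$. We induct on the number of standard generators of $R$, the case of none being trivial.

Fix a generator, and let $\Theta$ be the tree dual to the hyperplanes of $\widetilde Y$ with that label. Its vertex and edge stabilisers are finitely generated virtual retracts, and its vertex stabilisers lie in $\cD$ by induction. Hence $(\Gamma,\Theta,d)$ is a triple. Let $\kappa$ exceed the number of vertices of $Y$ by $2$, and suppose that a path of length $\kappa$ has pointwise stabiliser $P\neq1$. We show that $P$ is inner.

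Let $Z,Z'$ be the carriers of the first and last hyperplanes of the path, and let $x_0,\dots,x_l$ be a shortest edge path from $Z$ to $Z'$. It crosses exactly the hyperplanes separating $Z$ from $Z'$, so $l\geq\kappa-2$. Hence $\gamma x_i=x_j$ for some $i<j$ and some $1\neq\gamma\in\Gamma$. The gate projection of $Z'$ to $Z$ is a convex $P$-invariant subcomplex containing $x_0$. Each hyperplane crossing it crosses both $Z$ and $Z'$, and so crosses every hyperplane which separates them. Crossing hyperplanes have distinct commuting labels. Thus $x_0^{-1}Px_0$ and $x_0^{-1}\gamma x_0$ lie in subgroups of $R$ generated by disjoint, mutually commuting sets of generators.

It follows that $\langle g,\gamma\rangle\cong\Z^2$ for every $1\neq g\in P$. Each of these groups is inner by Lemma~\ref{Basic}(c), and so fixes the unique fixed point of $\gamma$. Therefore $P$ is inner, and $d$ is geometric by Proposition~\ref{Combination}.

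Now let $\Gamma$ be subgroup separable, acting cocompactly on a tree $\Theta$ with virtually compact special vertex stabilisers and virtually cyclic edge stabilisers. All finitely generated subgroups are fully separable. So some finite-index normal subgroup meets every vertex stabiliser in a torsion-free group, and it is then admissible. By Lemma~\ref{Index}(b) and the first part, we may assume that $(\Gamma,\Theta,d)$ is a triple with cyclic edge stabilisers.

A sufficiently long path contains two coherently oriented edges $e$ and $\gamma e$, and then $\gamma$ is hyperbolic. Suppose that its pointwise stabiliser is $\langle g\rangle\neq1$. Then $\gamma g^a\gamma^{-1}=g^b$ for some non-zero $a,b$. Comparing orders in a finite quotient where $ab$ divides the order of $g$ gives $|a|=|b|$. So $\langle g^a,\gamma^2\rangle\cong\Z^2$ is inner, and $g$ fixes the unique fixed point of $g^a$. Proposition~\ref{Combination} applies again.

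Finally, a one-ended group fixes a vertex in every tree with finite edge stabilisers, which gives the last assertion.
\end{proof}

\section{Recognition of Amalgamated Factors}\label{S5}
It remains to convert a profinite splitting into a derivation with the correct inner subgroups. The following argument plays the role of \cite[Theorem 1.1]{Wyk}.

\begin{lemma}\label{Trees}
Let $\Gamma\in\cS$, and let $\bT$ be the structure tree of a decomposition of $\Gh$ as a finite graph of profinite groups with finite edge groups. Let $\alpha$ be a vertex of $\bT$. There is a cocompact $\Gamma$-tree $T$ with finite edge stabilisers and an equivariant map $\phi\colon V(T)\to V(\bT)$ such that adjacent vertices have distinct images, and some vertex $v$ has $\phi(v)=\alpha$ and $\Gamma_v=\Gamma_\alpha$.
\end{lemma}
\begin{proof}
Choose $p$ dividing the order of no edge group. By \eqref{Exact}, the measures of mass $1$ on $V(\bT)$ form an affine space modelled on a direct summand of some $\F[[\Gh]]^n$. This gives a derivation whose inner subgroups are those preserving a measure of mass $1$. We claim that these are exactly the subgroups of $\Gamma$ which fix a vertex of $\bT$.

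One direction is clear, and finite subgroups fix vertices. So let $H$ be an infinite subgroup preserving a measure $m$ of mass $1$. As $\Gamma$ is virtually admissible, the closure of $H$ contains a subgroup $P\cong\Z_p$. Any two non-trivial closed subgroups of $P$ have infinite intersection, and edge stabilisers are finite. So at most one vertex $\beta$ has non-trivial stabiliser in $P$, and $P$ fixes $\beta$ if it exists. Every clopen set avoiding $\beta$ lies in a $P$-invariant clopen set $Y$ avoiding $\beta$. The module $\F[[Y]]$ is a product of copies of $\F[[P]]$, so it has no non-zero invariant elements, and $m|_Y=0$. Therefore $\beta$ exists, $m$ is the point mass at $\beta$, and $H$ fixes $\beta$.

Theorem~\ref{A} now gives a minimal $\Gamma$-tree with finite edge stabilisers and the same elliptic subgroups as $\bT$. At a vertex fixed by $\Gamma_\alpha$, attach equivariantly a new edge and a new endpoint $v$, both with stabiliser $\Gamma_\alpha$. Choose an equivariant map $\phi$ with $\phi(v)=\alpha$, and collapse all edges whose endpoints have the same image. The stabiliser of $v$ still fixes $\alpha$, so it equals $\Gamma_\alpha$. The stabiliser of each remaining edge fixes two vertices of $\bT$, so it is finite.
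\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A splitting of $\Gamma$ over finite groups completes to a splitting of $\Gh$ whose vertex groups are the closures of the original ones \cite[Proposition 6.5.3]{Rib}. So $\Db$ is accessible if $\Delta$ is. After conjugating by an element of $\Db$, the same fact gives $(b)\Rightarrow(a)$. Conversely, suppose that $\Db$ is the stabiliser of a vertex $\alpha$ in a structure tree. Then $\Gamma_\alpha=\Gamma\cap\Db=\Delta$, and Lemma~\ref{Trees} shows that $\Delta$ is accessible.

Now assume (a), and take $T$ and $v$ from Lemma~\ref{Trees}. The stabiliser of an edge at $v$ fixes $\alpha$ and another vertex of $\bT$, and hence an edge at $\alpha$. It is therefore conjugate in $\Db$ into $K$. It suffices to establish the following:
\begin{enumerate}[(1)]
\item $K$ is conjugate in $\Db$ to a subgroup $X\leq\Delta$;
\item a subgroup $E\leq\Delta$ which is conjugate into $X$ in $\Db$ is so in $\Delta$.
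\end{enumerate}
Indeed, we may then conjugate all edge inclusions at $v$ into $X$ and expand $v$ to $\Delta\ast_XX$, as in \cite[Lemma 4.3]{Wyk}. The new edge gives $\Gamma=\Delta\ast_X\Lambda$.

A finite-index subgroup of $\Delta$ is a free factor of a torsion-free finite-index subgroup of $\Gamma$. In particular $\Db=\widehat\Delta$. Groups in $\cS$ are virtually of type $\mathrm{FP}$, and they are cohomologically good, since goodness is preserved by splittings with fully separable vertex and edge groups \cite{GJZ}. Both properties pass to retracts and to commensurable groups, and so to $\Delta$. By \cite[Theorem A]{BZ}, the inclusion $\Delta\to\widehat\Delta$ then induces a bijection on conjugacy classes of subgroups of prime-power order. This proves (1) and (2) in case (i).

In case (ii), $\Delta$ is quasiconvex, so it is hyperbolic and virtually compact special. Statement (1) holds by \cite[Theorem 6.4]{BZ} if $K$ is soluble, by \cite[Lemma 4.2]{Wyk} if $\Delta$ is virtually free, and by assumption otherwise.

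For (2), suppose that $y^{-1}Ey\leq X$ with $y\in\widehat\Delta$. The group $\Delta$ is hereditarily conjugacy separable \cite{MZ}, so the centraliser in $\widehat\Delta$ of an element of $\Delta$ is the closure of its centraliser in $\Delta$ \cite{Min12}. Thus for each $x\in E$, the set $\{\delta\in\Delta:\delta^{-1}x\delta=y^{-1}xy\}$ is a coset of the quasiconvex subgroup $C_\Delta(x)$, and its closure contains $y$. We must show that these finitely many cosets meet. This follows by induction from the identity
\[
\overline{Aa}\cap\overline{Bb}=\overline{Aa\cap Bb}
\]
for quasiconvex $A,B\leq\Delta$. To verify it, let $z$ lie in the left-hand side and let $N\nf\Delta$. Then $z\in\overline{(A\cap N)a'}$ for some $a'\in Aa$. So $a'b^{-1}$ lies in the closure of $(A\cap N)B$, which is separable by Theorem~\ref{Special}(b). Hence $(A\cap N)a'$ meets $Bb$, in an element which agrees with $z$ modulo $\overline N$.
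\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
In Lemma~\ref{Trees}, every edge stabiliser of $T$ fixes an edge of $\bT$. Moreover, if $\Gamma$ fixes a vertex of $T$, then $\Gh$ fixes a vertex of $\bT$ by density.

(a) If $\Gh$ is a non-trivial free profinite product, it follows that $\Gamma$ has a free splitting. As $\Gh$ is not abelian, $\Gamma$ is not cyclic, so it is a non-trivial free product. The converse follows by completing.

(b) A group with the same completion is infinite. If it had more than one end, it would split over a finite subgroup by Stallings' theorem. The vertex groups are virtually retracts of finite-index subgroups, so they are separable and their closures are proper. Then $\Gh$ fixes no vertex of the resulting structure tree. So $\Gamma$ fixes no vertex of $T$, contrary to one-endedness.

(c) Write $\Gh$ as a graph of trivial groups. It acts freely on $\bT$, so $\Gamma$ acts freely on $T$.
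\end{proof}

\begin{remark}\label{Sharp}\normalfont
Separability is needed in Theorem~\ref{B}, even for finitely generated $\Delta$. Apply the special Rips construction of \cite{HW} to an infinite finitely presented group with no non-trivial finite quotients. It gives a hyperbolic virtually compact special group $G$ with an infinite, finitely generated, proper normal subgroup $\Delta$ which is dense in $\widehat G$. For $\Gamma=G\ast\Z$, the closure $\Db$ is a free factor of $\Gh$. But $\Delta$ is not accessible, since infinite accessible subgroups are self-normalising. Thus Question~\ref{Q} has a negative answer without some such hypothesis.

As for the assumption on $K$, take $\Delta\in\cS$ and $\Gamma=\Delta\ast\Z$. Then $\Gh=\Db\amalg_K(K\amalg\widehat\Z)$ for every finite $K\leq\widehat\Delta$. Removing the assumption would therefore require every finite subgroup of $\widehat\Delta$ to be conjugate into $\Delta$. This is the problem studied in \cite{BZ}, and we do not resolve it. If $\Gamma$ is torsion-free the issue does not arise, since $\Gh$ is then torsion-free by \cite[Theorem A]{BZ}.
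\end{remark}

\begin{thebibliography}{AGM16}
\bibitem[Ago13]{Ago} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[AGM16]{AGM} I. Agol, D. Groves and J. F. Manning, \emph{An alternate proof of Wise's Malnormal Special Quotient Theorem}, Forum Math. Pi 4 (2016); arXiv:1405.0726.
\bibitem[BF92]{BF} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992).
\bibitem[BZ24]{BZ} M. Boggi and P. Zalesskii, \emph{Finite subgroups of the profinite completion of good groups}, arXiv:2406.08639.
\bibitem[CM11]{CM} C. Cashen and N. Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011).
\bibitem[DD89]{DD} W. Dicks and M. J. Dunwoody, \emph{Groups Acting on Graphs}, Cambridge University Press, 1989.
\bibitem[DF05]{DF} G.-A. Diao and M. Feighn, \emph{The Grushko decomposition of a finite graph of finite rank free groups: an algorithm}, Geom. Topol. 9 (2005).
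\bibitem[GH19]{GH} V. Guirardel and C. Horbez, \emph{Algebraic laminations for free products and arational trees}, Math. Ann. 375 (2019).
\bibitem[GJ23]{GJ} A. Garrido and A. Jaikin-Zapirain, \emph{Free factors and profinite completions}, Int. Math. Res. Not. (2023); arXiv:2207.00912.
\bibitem[GJZ08]{GJZ} F. Grunewald, A. Jaikin-Zapirain and P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008).
\bibitem[GM18]{GM} D. Groves and J. F. Manning, \emph{Dehn fillings and elementary splittings}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.03831.
\bibitem[HW08]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem[JSZ26]{JSZ} A. Jaikin-Zapirain, H. Souza and P. Zalesski, \emph{Profinite detection of free products and free factors}, arXiv:2603.16674.
\bibitem[Kap01]{Kap} I. Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. 11 (2001).
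\bibitem[Lei82]{Lei} F. T. Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982).
\bibitem[Min06]{Min06} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).
\bibitem[Min12]{Min12} A. Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. 6 (2012).
\bibitem[Min21]{Min21} A. Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. (2021).
\bibitem[MZ16]{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).
\bibitem[Osi07]{Osi} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).
\bibitem[PP15]{PP} D. Puder and O. Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. 28 (2015).
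\bibitem[Rib17]{Rib} L. Ribes, \emph{Profinite Graphs and Groups}, Springer, 2017.
\bibitem[Tou15]{Tou} N. Touikan, \emph{On the one-endedness of graphs of groups}, Pacific J. Math. 278 (2015).
\bibitem[Wil18]{Wil} H. Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. 31 (2018).
\bibitem[Wis21]{Wis} D. T. Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.
\bibitem[Wyk23]{Wyk} J. Wykowski, \emph{Profinite subgroup accessibility and recognition of amalgamated factors}, arXiv:2308.12185.
\bibitem[ZM88]{ZM} P. A. Zalesskii and O. V. Mel'nikov, \emph{Subgroups of profinite groups acting on trees}, Mat. Sb. 135 (1988).
\end{thebibliography}

\end{document}
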